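\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{On the homotopy types of limits of tori with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Gromov-Hausdorff limit of $n$-tori with a uniform lower Ricci bound and a uniform diameter bound, and let $k$ be its rectifiable dimension. Zhou showed that $X$ need not be a manifold when $k\geq 4$. We determine all homotopy types which occur for $k=4$. For every $n\geq4$ they are exactly
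$$T^4\vee \Sigma\R P^2\vee\cdots\vee\Sigma\R P^2 .$$
Moreover, $X$ is locally contractible, and it is a homology manifold outside finitely many points, one for each copy of $\Sigma\R P^2$.

No such finiteness holds for $k\geq5$. Every closed subset of $T^{k-4}$ is the non-manifold set of a limit, and $X$ need not have the homotopy type of a CW complex. For $k\geq 5$, non-manifold limits also occur under a two-sided Ricci bound.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Bru\`e-Naber-Semola \cite{BNS} showed that tori with bounded diameter and a lower sectional curvature bound can only converge to tori, and Rong \cite{Rong} extended this to nilmanifolds. The corresponding problem for Ricci curvature concerns convergent sequences
\begin{equation}\label{setting}
(M_i^n,g_i)\xrightarrow{GH}(X^k,d),\qquad \Ric_{g_i}\geq-(n-1),\qquad \diam(M_i,g_i)\leq D,
\end{equation}
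in which every $M_i$ is homeomorphic to $T^n$. Here $k$ denotes the rectifiable dimension of $X$.

It was asked in \cite{BNS} whether $X$ must be homeomorphic to $T^k$, and this was confirmed there for $n=3$. Zhou \cite[Theorem 1.1]{Zhou} gave counterexamples for all $n\geq k\geq4$. His basic example is $T^4$ with an embedded $\R P^2$ crushed to a point, which creates a singularity $\R^4/Q_8$, where $Q_8$ is the quaternion group. The other examples are products of this one with flat tori. This leaves the following problem.

\begin{question}\label{question}
Which spaces $X$ occur in \eqref{setting} when $k\geq4$?
\end{question}

Our main theorem answers Question \ref{question} up to homotopy equivalence for $k=4$ and all $n$, with or without collapse.

\begin{thm}\label{thmmain}
Let $X$ be a limit as in \eqref{setting} with $n\geq k=4$. Then there is a finite set $F\subset X$ such that:
\begin{enumerate}[1)]
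\item $X$ is an absolute neighborhood retract (ANR), and $X\setminus F$ is an integral homology $4$-manifold,
\item at each point of $F$, the local homology of $X$ is that of $\R^4/Q_8$ at its vertex,
\item $X$ is homotopy equivalent to the wedge of $T^4$ and $|F|$ copies of the suspension $\Sigma\R P^2$.
\end{enumerate}
Conversely, for each $n\geq4$, every value $|F|=0,1,2,\ldots$ occurs.
\end{thm}

The converse is Zhou's construction, carried out in several disjoint balls. The content of the theorem is that no other homotopy type can appear. In particular, $X$ has the fundamental group and the rational cohomology ring of $T^4$. The hypothesis on the topology of $M_i$ is essential, since non-collapsed $4$-dimensional Ricci limit spaces can have infinite topological type \cite{Menguy}.

The next result contains Zhou's theorem as the case $K=T^{k-4}$. It shows that $k=4$ is the largest dimension in which the limits have finite topological type.

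\begin{thm}\label{thmexamples}
Let $n\geq k\geq4$, and let $K$ be a non-empty closed subset of the flat torus $T^{k-4}$. Then there is a sequence of metrics on $T^n$ satisfying \eqref{setting} for which the set of non-manifold points of $X^k$ is bi-Lipschitz to $K$. If $K$ has infinitely many components, then $X$ is neither locally contractible nor homotopy equivalent to a CW complex.
\end{thm}

Zhou also proved that $4$-tori with a two-sided Ricci bound can only converge to tori \cite[Proposition 1.2]{Zhou}. This too fails one dimension higher.

\begin{prop}\label{proptwosided}
Let $n\geq k\geq5$. Then there is a sequence of metrics on $T^n$ satisfying \eqref{setting} and $|\Ric_{g_i}|\leq n-1$ whose limit is a Riemannian orbifold with singularities of type $\R^{k-4}\times\R^4/\{\pm1\}$.
\end{prop}

\begin{rmk}
We do not determine $X^4$ up to homeomorphism. The proof shows that the cross-sections of tangent cones are quotients of $\Sph^3$ by binary dihedral groups at points of $F$, and are $\Sph^3$ or the Poincar\'e sphere elsewhere. We have not excluded the Poincar\'e sphere, or the binary dihedral groups other than $Q_8$. We also do not know whether $F$ can be non-empty under a two-sided Ricci bound when $n>4$.
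\end{rmk}

Let us outline the proof of Theorem \ref{thmmain}. We first show that the collapsing directions act by translations on every conical blow-up of the universal covers. By Bru\`e-Pigati-Semola \cite{BPS}, every conical blow-up of $X$ is then a cone over a spherical space form $Z$. In \cite{Zhou}, the singularities of $4$-dimensional K\"ahler limits are restricted by embedding $Z$ in $\R^4$ and applying \cite{CH}. No such embedding is available here. However, we can control the coverings of the corresponding annuli in $M_i$, and this is enough to adapt Hantzsche's linking form argument \cite{Ha}. It gives $H_1(Z)=0$ or $\Z_2^2$. In the second case it also gives a double covering of the exterior of a small ball in $M_i$.

The key step is volume comparison on this double covering. It shows that a cone with $H_1(Z)\neq0$ never appears at a smaller scale inside a cone with $H_1(Z)=0$. An induction on the volume density, in the spirit of \cite{PW,BPS}, then proves that all blow-ups of $X$ are contractible, and the theorem follows from Poincar\'e duality.

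Section \ref{secexamples} contains the examples. Section \ref{secblowups} describes the blow-ups of $X$, and Section \ref{seccones} studies those which are cones. Theorem \ref{thmmain} is proved in Section \ref{secfour}. Appendix \ref{appendix} contains the criterion for local contractibility that we use.

\section{Sequences of tori with prescribed singularities}\label{secexamples}

Let $V$ be the normal bundle of the standard $\R P^2\subset\R^4$, viewed as an open subset of a ball in $T^4$. As in \cite[Section 2]{Zhou}, $V\setminus\R P^2=(0,\infty)\times\Sph^3/Q_8$. Let $\sigma_1,\sigma_2,\sigma_3$ be the standard left-invariant orthonormal coframe of the unit sphere. The metric
$$d\rho^2+A(\rho)^2\sigma_1^2+B(\rho)^2(\sigma_2^2+\sigma_3^2)$$
is smooth on $V$ if $A$ is odd, $A'(0)=4$, and $B$ is even and positive. Its Ricci eigenvalues are
\begin{gather*}
R_0=-\frac{A''}{A}-\frac{2B''}{B},\qquad R_1=-\frac{A''}{A}-\frac{2A'B'}{AB}+\frac{2A^2}{B^4},\\
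R_2=R_3=-\frac{B''}{B}-\frac{A'B'}{AB}+\frac{4-(B')^2}{B^2}-\frac{2A^2}{B^4}.
\end{gather*}
We use an explicit variant of Zhou's metric.

\begin{lmm}\label{lmmfiber}
Let $\delta=\frac1{20}$, $A=(4-\delta)\tanh\rho+\delta\rho$ and $B=4+\delta\log\cosh\rho$. Then $R_0,R_1>0$, $R_2\geq B^{-2}$, and $R_0$ decays exponentially.
\end{lmm}

\begin{proof}
Write $T=\tanh\rho$ and $S=1-T^2$. We have $A\leq B$, $B/2\leq A/T\leq2B$, $A'\leq\min\{4,4S+\delta\}$ and $SB\leq5$. Also $A''=-2(4-\delta)ST$, $B'=\delta T$ and $B''=\delta S$. Thus $3S/B\leq-A''/A\leq16S/B$, which gives the claims about $R_0$. Finally,
$$B^2R_1\geq12S-4\delta(4S+\delta)+\tfrac12T^2>0,\qquad B^2R_2\geq2-5\delta-8\delta-\delta^2>1.\eqno\qedhere$$
\end{proof}

We now let the scale of this metric depend on a point $y\in T^\ell$, where $\ell=k-4$. The idea of prescribing a singular set as the zero set of a slowly varying scale comes from Simon's work on minimal hypersurfaces \cite{Simon}. Given $E\geq1$, choose a smooth function $f_0\geq0$ on $T^\ell$ with zero set $K$ and $\|f_0\|_{C^2}\leq\frac1{2E}$. For $0<t\leq\frac1{2E}$ put
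$$f=f_0+t,\quad\lambda=f^8,\quad\rho=\frac r\lambda,\quad a=\lambda A(\rho),\quad b=\lambda B(\rho),\quad w=-Ef^2(r^2+\lambda^2)^{3/4}.$$

\begin{prop}\label{propfamily}
If $E$ is large, the smooth metrics
$$h_t=dr^2+a^2\sigma_1^2+b^2(\sigma_2^2+\sigma_3^2)+e^{2w}|dy|^2$$
on $\{r\leq1\}\subset V\times T^\ell$ have a lower Ricci bound independent of $t$.
\end{prop}

\begin{proof}
For $\ell=0$ this is Lemma \ref{lmmfiber}, so let $\ell\geq1$. Put $\alpha=\log a$, $\beta=\log b$ and
$$\kappa=f^2(r^2+\lambda^2)^{-1/4}=f^{-2}(1+\rho^2)^{-1/4}.$$
All constants below are independent of $t$, and only those in $O_E(1)$ depend on $E$. We have $\alpha_y=(1-\rho A'/A)(\log\lambda)_y$. Hence $|\alpha_y|\leq Cf^{-1}(1+\rho)^{-1}$ and $|\alpha_{yy}|+|\alpha_y|^2\leq C\kappa$, and the same holds for $\beta$. Moreover,
$$-w_r=\tfrac32Er\kappa\leq Cf,\quad-w_{rr}\geq\tfrac34E\kappa,\quad|w|\leq2,\quad|w_y|+|w_{ry}|\leq CEf,\quad|w_{yy}|\leq CE.$$

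Let $\bar g=dr^2+e^{2w}|dy|^2$. The Ricci tensor of $h_t$ has no components between the $(r,y)$-directions and $\Sph^3/Q_8$. In the $(r,y)$-directions it is $\Ric_{\bar g}-a^{-1}\bar\nabla^2a-2b^{-1}\bar\nabla^2b$. Along $\Sph^3/Q_8$ it is diagonal. Its eigenvalues $\Ric_1$ and $\Ric_2=\Ric_3$ are those of the fiber minus $\bar\Delta\varphi+\langle d\varphi,d\alpha+2d\beta\rangle$, with $\varphi=\alpha$ and $\varphi=\beta$ respectively. Therefore
\begin{align*}
\Ric_{rr}&=\lambda^{-2}R_0-\ell w_{rr}+O_E(1),\\
\Ric_{ry}&=-\lambda^{-2}R_0\,\rho\lambda_y+O_E(1),\\
\Ric_{yy}&=-\big(w_{rr}+w_r(\alpha_r+2\beta_r)\big)e^{2w}|dy|^2+O(\kappa)+O_E(1),\\
\Ric_1&=\lambda^{-2}R_1+\tfrac32\ell E\kappa\,\rho A'/A+O(\kappa)+O_E(1),\\
\Ric_2&=\lambda^{-2}R_2+\tfrac32\ell E\kappa\,\rho B'/B+O(\kappa)+O_E(1).
\end{align*}
Completing the square in the two terms which contain $R_0$ costs $R_0\rho^2|d\log\lambda|^2\leq C\kappa$ in the $y$-directions. Since $\alpha_r,\beta_r\geq0$, the term $-w_{rr}$ absorbs this and the $O(\kappa)$ in $\Ric_{yy}$ when $E$ is large. The $O(\kappa)$ in $\Ric_1$ is absorbed because $\inf\rho A'/A>0$, and the same applies to $\Ric_2$ where $\rho\geq1$. Where $\rho\leq1$ we use $\lambda^{-2}R_2\geq cf^{-16}\geq cE^{14}\kappa$.
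\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexamples}]
On $\{\frac12\leq r\leq1\}$ the metrics $h_t$ are uniformly positive and bounded in $C^2$. Gluing them there to the flat metric, with a fixed cut-off function, gives metrics on $T^k$ with a uniform lower Ricci bound and a uniform lower volume bound.

Note that $a$ and $b$ are uniformly comparable to $r$ and $r+\lambda$. Hence the distance functions are equicontinuous, and along a sequence $t\to0$ they converge uniformly to a pseudo-distance. Two distinct points have pseudo-distance zero exactly when both lie in $\R P^2\times\{y\}$ for some $y\in K$. So the limit $X$ is obtained from $T^k$ by crushing each of these projective planes to a point. The projection to $T^\ell$ is uniformly Lipschitz, so the resulting copy of $K$ is bi-Lipschitz embedded. We rescale and multiply by a shrinking flat $T^{n-k}$ to obtain \eqref{setting}.

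The space $X\setminus K$ is a manifold. Suppose that $y\in K$ has a small neighborhood $U\cong\R^k$. Since $\dim K\leq k-4$, Alexander duality gives $H_1(U\setminus K;\Z_2)=0$. On the other hand, $U\setminus K$ projects to $\R P^2$ and contains $\{r\}\times\Sph^3/Q_8\times\{y\}$ for small $r$. As $H_1(\Sph^3/Q_8)\to H_1(\R P^2)$ is onto, this is a contradiction.

Finally, in \v Cech cohomology with $\Z_2$-coefficients there is an exact sequence
$$H^2(T^k)\oplus H^2(K)\to H^2(\R P^2\times K)\to H^3(X).$$
If $K$ has infinitely many components, the K\"unneth summand $H^2(\R P^2)\otimes H^0(K)$ shows that $H^3(X)$ is infinite-dimensional. Thus $X$ is not dominated by a finite complex. A finite-dimensional compact metric space is so dominated if it is locally contractible or has the homotopy type of a CW complex.
\end{proof}

For $k=4$, perform the same construction in $\mu$ disjoint balls. Each $\R P^2$ is null-homotopic in $T^4$, so the limit is homotopy equivalent to the wedge of $T^4$ and $\mu$ copies of $\Sigma\R P^2$. This proves the last sentence of Theorem \ref{thmmain}.

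\begin{proof}[Proof of Proposition \ref{proptwosided}]
Let $q(z)=z_1^2+z_2^2+z_3^2$ and $Q=\{q=1\}\subset\mathbb{C}^3$, so that $Q\cong T\Sph^2$. The map $(z,\zeta)\mapsto\zeta z/|z|$ is a diffeomorphism from $(Q\times\Sph^1)/\{\pm1\}$ onto $\Sph^5\setminus\{q=0\}$. (This is the Milnor fibration of $q$.) Hence $(Q\times\Sph^1)/\{\pm1\}$ embeds in $\R^5$, and so in $T^5$.

The Eguchi-Hanson metrics \cite{EH} on $Q$ are Ricci-flat and $O(3)$-invariant. As their scale tends to $0$, they converge to $\R^4/\{\pm1\}$, smoothly away from the zero section. Their products with $\Sph^1$ descend to the quotient. Glue these to the flat metric of $T^5$ in a fixed compact region away from the zero section. The Ricci curvature stays bounded, and the limit is a Riemannian orbifold with a circle of singular points of type $\R\times\R^4/\{\pm1\}$. Now rescale, and multiply by a flat $T^{k-5}$ and a shrinking flat $T^{n-k}$.
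\end{proof}

\section{Blow-ups of the limit space}\label{secblowups}

From now on we fix a sequence \eqref{setting} with $k=4$ and put $m=n-4$. We pass to subsequences freely.

\subsection{Known results and conventions}
Let $\Gamma_i=\pi_1(M_i)$ act on the universal cover $\tilde M_i$. We use the following results.

\begin{enumerate}[(F1)]
\item (\cite{Gromov,KS}; see \cite[Section 2]{BNS}.) Unit balls in $\tilde M_i$ have volume at least $v(n,D)>0$. There are subgroups $\Lambda_i\leq\Gamma_i$ with $\diam(\tilde M_i/\Lambda_i)\leq6^nD$, and isomorphisms $\iota_i:\Lambda_i\to\Z^n$ with $C^{-1}|\iota_i\gamma|\leq d(z,\gamma z)\leq C|\iota_i\gamma|$ for all $z\in\tilde M_i$ and $\gamma\in\Lambda_i$, where $C=C(n,D)$.
\item (\cite{CC}.) Non-collapsed Ricci limit spaces satisfy volume convergence and the splitting theorem, and volume cones in them are metric cones. Their isometry groups are Lie groups, and a half-space is not such a limit. For small $\epsilon$, the points of volume density greater than $1-\epsilon$ form an open topological manifold of full measure, which meets every connected open set in a connected set. Near these points, the limit and the approximating manifolds are close to $\R^n$ at all small scales.
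\item (\cite{PR}.) For an isometry $g$ write $D_{z,r}(g)=r^{-1}\max_{\bar B_r(z)}d(\cdot,g\,\cdot)$. There is $c=c(n,v)>0$ with the following property. On a limit of $n$-manifolds with $\Ric\geq-(n-1)$ and unit balls of volume at least $v$, every non-trivial group of isometries contains, for any given $z$, an element with $D_{z,1}>c$.
\item (\cite{BPS}.) If $\R^{n-4}\times C(Z)$ is a non-collapsed Ricci limit space of dimension $n$, then $Z$ is homeomorphic to a spherical space form $\Sph^3/\Gamma$.
\end{enumerate}

Cohomology is \v Cech cohomology, and homology is singular homology. Suppose that compact sets $P_j$ converge to a subset of a compact space $P$. By continuity of \v Cech cohomology, a class on $P$ determines a class on $P_j$ for large $j$. We call it the \emph{transfer}. The same applies to pairs, to compactly supported classes and to coverings. Transfer commutes with products, Bocksteins and coboundary maps. If $P$ is an ANR, it is the pull-back by continuous Gromov-Hausdorff approximations.

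All our homology manifolds are ANRs, and they satisfy Poincar\'e duality \cite{Bredon}. If $U$ is a connected homology $d$-manifold, then $H^d_c(U;\Z)$ is generated by the \emph{point class} of any $y\in U$, that is, by the image of a generator of $H^d(U,U\setminus\{y\})$.

\subsection{The limit group}
Let $(\tilde X,G,\Lambda)$ be the equivariant limit \cite{FY} of $(\tilde M_i,\Gamma_i,\Lambda_i)$. Then $G$ is an abelian Lie group and $X=\tilde X/G$. The tori $M_i'=\tilde M_i/\Lambda_i$ converge without collapse to $X'=\tilde X/\Lambda$. The next lemma is the analogue of a step in \cite{BNS}, with a degree argument in place of Perelman's stability theorem.

\begin{lmm}\label{lmmgroup}
There are a closed embedding $\iota:G\to\R^n$ and a Lipschitz map $u:\tilde X\to\R^n$ such that $u(gz)=u(z)+\iota(g)$. Moreover, $G\cong\R^m\times\Z^4$.
\end{lmm}

\begin{proof}
Extend $\iota_i$ linearly to $\Gamma_i\to\R^n$. Taking powers shows that $|\iota_i\gamma|\leq Cd(z,\gamma z)$ for all $\gamma\in\Gamma_i$. Let $z_i$ be the base points. The functions
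$$u_i^l(z)=\inf_{\gamma\in\Gamma_i}\big(\iota^l_i(\gamma)+Cd(z,\gamma z_i)\big),\qquad 1\leq l\leq n,$$
are the coordinates of uniformly Lipschitz equivariant maps $u_i$, which induce homotopy equivalences $M_i'\to T^n$. Let $u$ and $\iota$ be the limits. Both are proper, since $\Lambda$ is cocompact and $\iota:\Lambda\to\Z^n$ is an isomorphism.

Suppose that the compact group $\ker\iota$ is non-trivial, and take $g\in\ker\iota$ of prime order $p$. It acts non-trivially on $X'$ and preserves $u:X'\to T^n$. Its fixed set has measure zero, since (F3) would fail at a density point. Let $\cR'\subset X'$ be the connected manifold in (F2), and let $O\subset\cR'$ be the open set where $g$ acts freely. As $u$ is Lipschitz, some fiber of $u$ lies in $O$. So the pull-back of the generator of $H^n(T^n;\Z_p)$ comes from $H^n_c(O/\langle g\rangle;\Z_p)$. It is therefore a sum of classes $\sum_{l=1}^p(g^l)^*\omega$, where $\omega$ is a point class. These vanish, because $H^n_c(\cR';\Z_p)$ has dimension at most one and $g$ acts trivially on it. Transferring to $M_i'$ gives a contradiction.

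Thus $G\cong\R^{n-e}\times\Z^e$ for some $e$. The limit measure $\nu$ on $X$ is a multiple of the push-forward of $\mathcal H^n$ on $X'$. The map $u$ shows that each orbit in $X'$ contains $cr^{e-n}$ points at mutual distance at least $2r$. So $\nu(B_r(x))\geq cr^e$, and $k\leq\dim_{\mathcal H}X\leq e$. Conversely, $u$ induces a Lipschitz surjection $\bar u:X\to\R^n/\iota(G)=T^e$ which maps $\nu$-null sets to null sets. Since $X$ is $k$-rectifiable, $e\leq k$. Hence $e=4$.
\end{proof}

Put $\hat X=\tilde X/\R^m$. This is a connected $\Z^4$-covering of $X$, and $u$ gives a homeomorphism $\tilde X\cong\hat X\times\R^m$. Since $G$ is abelian and cocompact, for $t\in\R^m$ we have
\begin{equation}\label{eqdisp}
|t|\leq Cd(z,tz),\qquad d(z,tz)\leq C(1+|t|),\qquad\lim_{t\to0}\sup_zd(z,tz)=0 .
\end{equation}

Let $\cC$ be the set of all equivariant limits $(W,w,H)$ of $(r_j^{-1}\tilde X,z_j,\R^m)$ with $r_j\to0$. The corresponding rescalings of $X$ converge to $Y=W/H$. We usually write $Y\in\cC$, and convergence to $Y$ includes convergence to $(W,w,H)$. The family $\cC$ is compact, and invariant under scaling and change of base point. Let $\theta(Y)>0$ be the asymptotic volume ratio of $W$. We call $Y$ a \emph{cone} if $W$ is a metric cone with vertex $w$. By (F2), tangent cones of $X$ are cones in this sense, and so are tangent and asymptotic cones of members of $\cC$.

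\begin{prop}\label{proporbits}
There is a constant $C_0$ such that
\begin{equation}\label{eqarc}
d(z,(st)z)\leq C_0\,d(z,tz)\qquad\text{for all }z\in\tilde X,\ t\in\R^m,\ s\in[0,1].
\end{equation}
For every member of $\cC$ we have $H\cong\R^m$. For a cone, $W=\R^m\times C(Z)$, the group $H$ translates the first factor, and $Y=C(Z)$ with $Z$ a spherical space form.
\end{prop}

\begin{proof}
For $m=0$ this is (F4), so let $m\geq1$.

\emph{Part 1.} We show that $H$ has no non-trivial compact subgroup. Take $c$ such that (F3) holds for all $W$, and put
$$\eta(z,r)=\inf\{d(z,tz)/r:\ t\in\R^m,\ D_{z,r}(t)\geq c\}.$$
Consider the triples $(W,w,g)$ in which $g$ is an isometry with $d(w,gw)\leq1$ and $D_{w,1}(g)\geq c$. They form a compact family. So by (F3) there is $L\geq2$ such that $D_{w,1}(g^a)>c$ for some $1\leq a\leq L$. Likewise, there is $L'$ such that $D_{w,L}(g^a)>c$ for some $1\leq a\leq L'$. If $W$ is a cone and $g$ fixes its vertex $w$, then $D_{w,L}(g^a)=D_{w,1}(g^a)$. By compactness, there are $\epsilon,r_0>0$ such that, whenever $r\leq r_0$ and $\eta(z,r)<\epsilon$:
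\begin{itemize}
\item $\eta(z,Lr)\leq L'\eta(z,r)$;
\item $\eta(z,Lr)\leq\eta(z,r)$ if $(r^{-1}\tilde X,z)$ is $\epsilon$-close to a metric cone based at its vertex.
\end{itemize}
By monotonicity of the volume ratio, the second case applies to all but $Q$ of the scales $r,Lr,L^2r,\ldots\leq r_0$, where $Q$ is independent of $z$ and $r$. By \eqref{eqdisp}, $\eta\geq\eta_0>0$ at scales in $[r_0,Lr_0]$. Hence $\eta(z,r)\geq(L')^{-Q}\min\{\epsilon,\eta_0\}$ for all $r\leq r_0$.

A non-trivial compact subgroup of $H$ would contain, for every large $R$, an element $h$ with $D_{w,R}(h)>c$ and $d(w,hw)$ bounded independently of $R$. This contradicts the lower bound for $\eta$.

\emph{Part 2.} Suppose that \eqref{eqarc} fails. Then there are $z_j,t_j$ with $d(z_j,t_jz_j)=o(r_j)$, where $r_j=\max_{s\in[0,1]}d(z_j,(st_j)z_j)$. By \eqref{eqdisp}, $r_j\to0$. Let $s_j$ attain the maximum. At scale $r_j$, the elements $s_jt_j$ converge to some $h\in H$ with $d(w,hw)=1$ and $d(w,h^aw)\leq1$ for all $a$. This contradicts Part 1.

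\emph{Part 3.} Suppose that $d(z,tz)\leq Rr$, with $Rr\leq1$. By \eqref{eqarc} and the doubling property, two of the points $(lt/N)z$, $0\leq l\leq N$, are $\epsilon r/C_0$-close if $N=N(R/\epsilon)$ is large. Using \eqref{eqarc} again,
\begin{equation}\label{eqequi}
d(z,(st)z)\leq\epsilon r\qquad\text{for }0\leq s\leq1/N .
\end{equation}
Now consider a blow-up sequence. By \eqref{eqarc} and Carath\'eodory's theorem, every element of the convex hull of $\{t:d(z_j,tz_j)\leq r_j\}$ moves $z_j$ by at most $(m+1)C_0r_j$. Reparametrize $\R^m$ linearly so that this convex hull lies between the balls of radii $1$ and $\sqrt m$. By \eqref{eqequi}, the reparametrized actions on $r_j^{-1}\tilde X$ are equicontinuous and uniformly proper. They converge to a proper surjective homomorphism $\R^m\to H$, which must be an isomorphism.

Finally, let $W=\R^l\times C(S)$, where $C(S)$ contains no line. Every isometry of $W$ is the composition of a translation and an isometry fixing $w$. For $h\in H$, the second factor belongs to a blow-down of $H$, so it is trivial by Part 1. Thus $H$ consists of translations, and (F4) applies.
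\end{proof}

In particular, $W\to Y$ is a principal $\R^m$-bundle. Fix a small $\epsilon$ in (F2), and let $\cR\subset X$ be the image of the corresponding manifold in $\tilde X$. It is a connected homology $4$-manifold, since its product with $\R^m$ is a manifold. We call $y\in Y$ \emph{regular} if its preimages in $W$ have density $1$. For the same reason, $Y$ is a homology $4$-manifold near a regular point.

\subsection{Cohomology classes supported in small balls}
Let $(r_j^{-1}X,x_j)\to(Y,y)\in\cC$. An \emph{approximating sequence} is a sequence
$$(N_j,p_j)=(r_j^{-1}M_{i(j)},p_j)\to(Y,y),$$
where $p_j$ approximates $x_j$ and $i(j)$ grows sufficiently fast. Then $(\tilde N_j,\Gamma_{i(j)})\to(W,H)$. Each statement below remains valid when $i(j)$ is increased.

\begin{lmm}\label{lmmsupport}
For an approximating sequence, $R>0$ and large $j$, the following hold.
\begin{enumerate}[1)]
\item A class in $H^q(N_j)$ with $q\leq3$, over any coefficient ring, is zero if it vanishes outside $B_R(p_j)$.
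\item The point class of a regular point of $Y$ transfers to a primitive element of $H^4(N_j;\Z)$.
\end{enumerate}
\end{lmm}

\begin{proof}
The map $\bar u:X\to T^4$ is onto on $\pi_1$. Let $\xi_1,\ldots,\xi_4\in H^1(X;\Z)$ be the pull-backs of a basis. For large $i$, their transfers are part of a basis of $H^1(M_i;\Z)$, and they vanish on all balls of some fixed radius. So a class as in 1) has zero product with each $\xi_l$. In the exterior algebra $H^*(M_i)$ it is then divisible by $\xi_1\xi_2\xi_3\xi_4$, which proves 1).

By Lemma \ref{lmmcontract} with $\cK=\{\R^4\}$ and Lemma \ref{lmmlocal}, the class in 2) transfers to the point class $\omega\in H^4(X;\Z)$ of a point of $\cR$. Some fiber of $\bar u$ lies in $\cR$, so $\xi_1\xi_2\xi_3\xi_4$ comes from $H^4_c(\cR)$ and is an integer multiple of $\omega$. The transfer of $\xi_1\xi_2\xi_3\xi_4$ to $M_i$ is primitive, and hence so is that of $\omega$.
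\end{proof}

\section{Cross-sections of the cones}\label{seccones}

\subsection{Coverings of annuli}

\begin{lmm}\label{lmmloops}
Let $(P_j,z_j)\to(P,z)$ be a non-collapsing sequence of complete oriented $n$-manifolds with $\Ric\geq-(n-1)$. Assume that some tangent cone at $z$ splits off $\R^{n-3}$. Then for each $\eta>0$ there is $\rho>0$ such that, for large $j$, all loops in $B_\rho(z_j)$ are contractible in $B_\eta(z_j)$.
\end{lmm}

\begin{proof}
Suppose not. After rescaling a diagonal subsequence, we may assume that $P_j$ converges to the tangent cone, and that $B_1(z_j)$ contains a loop which is not contractible in $B_{L_j}(z_j)$, where $L_j\to\infty$. Let $(P_j',z_j')$ be the universal cover of $B_{L_j}(z_j)$. Some deck transformation $g_j\neq1$ moves $z_j'$ by at most $3$.

As in \cite{Anderson}, at most $\Vol B_{2R}(z_j')/\Vol B_R(z_j)$ deck transformations move $z_j'$ by less than $R$. For large $j$ this is bounded independently of $R$. So the limit of the deck groups is finite, and after taking powers we may assume that all $g_j$ have the same prime order $p$. The limit $g$ of $g_j$ is non-trivial. Otherwise $P_j'$ and $P_j'/\langle g_j\rangle$ would have the same limit, contrary to volume convergence. This argument also applies after any rescaling.

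Lines lift to the limit of $P_j'$, so that limit has a factor $\R^{n-3}$ on which $g$ acts trivially. Blow it down to a cone. Then blow up repeatedly at fixed points of $g$ outside the Euclidean factor obtained so far. By a diagonal argument we may assume that
$$(P_j',g_j)\to(\R^{n-1-d}\times C(S),g),\qquad0\leq d\leq2,$$
where $g$ acts trivially on the first factor and freely on $S$. If $d=0$, the quotient is a half-space, contrary to (F2). If $d=1$, then $S$ is a circle. If $d=2$, then $S$ is a closed Alexandrov surface of curvature at least $1$ by \cite{Ketterer,LS}, so $p=2$ and $S/\langle g\rangle\cong\R P^2$. In both remaining cases, the class $a\in H^1(S/\langle g\rangle;\Z_p)$ of the covering satisfies $a^d\neq0$.

Take the coboundary of $a^d$ in $H_c^{d+1}(C(S/\langle g\rangle))$, and multiply it by the generator of $H_c^{n-1-d}(\R^{n-1-d})$. The result is a non-zero multiple of a point class. By Lemmas \ref{lmmcontract} and \ref{lmmlocal}, applied at a regular point, its transfer is non-zero on the fundamental class of the oriented manifold $P_j'/\langle g_j\rangle$. But the transfer of $a$ is the class of the covering $P_j'\to P_j'/\langle g_j\rangle$, which is defined on the whole manifold. So the coboundary of its $d$-th power vanishes, a contradiction.
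\end{proof}

To handle the collapsed directions we add one more choice to an approximating sequence. We choose numbers $\delta_j>0$ which tend to $0$ sufficiently fast, and only then choose $i(j)$. Call $\gamma\in\Gamma_{i(j)}$ \emph{tiny} if $|\iota_{i(j)}\gamma|\leq\delta_j$. By \eqref{eqdisp} we may assume that all elements with $|\iota_{i(j)}\gamma|\leq j\delta_j$ move every point of $\tilde N_j$ by $o(1)$. A \emph{tiny loop} at $z\in N_j$ is the projection of a minimizing geodesic from a lift $\tilde z$ to $\gamma\tilde z$, where $\gamma$ is tiny. Write $A_j(a,b)=\{a\leq d(p_j,\cdot)\leq b\}$. Coverings below are principal bundles with discrete structure group.

\begin{lmm}\label{lmmannuli}
Let $N_j$ be an approximating sequence for a cone $C(Z)\in\cC$, and let $0<a<b$. For large $j$ the following hold.
\begin{enumerate}[1)]
\item If a covering of $A_j(a/2,2b)$ is trivial on the tiny loops at one point of $A_j(a,b)$, then over $A_j(a,b)$ it is the transfer of a covering of $Z$.
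\item For every $v\in H^1(A_j(a/2,2b);\Z_q)$ there is $\chi\in H^1(N_j;\Z_q)$ such that, on $A_j(a,b)$, the class $v-\chi$ is the transfer of a class on $Z$.
\end{enumerate}
Moreover, let $Y\in\cC$ and $R_j^{-1}Y\to C(Z)$ with $R_j\to\infty$. Then any covering of the complement of a compact set in $Y$ is, for large $j$, the transfer of a covering of $Z$ over $\{aR_j\leq d(y,\cdot)\leq bR_j\}$.
\end{lmm}

\begin{proof}
Away from $\R^m\times\{o\}$, the tangent cones of $\R^m\times C(Z)$ split off $\R^{n-3}$. By Lemma \ref{lmmloops} and compactness, there is $\rho>0$ such that loops in $B_{10C_0\rho}(\tilde z)\subset\tilde N_j$ are contractible in $B_{a/10}(\tilde z)$, for all $z\in A_j(2a/3,3b/2)$ and large $j$. Since $Z$ is connected, any two such points $z$ are joined by a chain with steps $o(1)$. Contracting small quadrilaterals shows that the tiny loops of a given $\gamma$ at different points $z$ are freely homotopic in $A_j(a/2,2b)$.

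A loop in $B_\rho(z)$ is a product of loops at $z$ of length at most $3\rho$. Lift one of these to a path from $\tilde z$ to $\gamma\tilde z$. As $i(j)$ is large, $\gamma$ approximates some $t\in\R^m$. Subdivide the segment $[0,t]$ finely, and approximate the division points by elements of $\Gamma_{i(j)}$. By \eqref{eqarc} we obtain $0=\gamma_0,\gamma_1,\ldots,\gamma_N=\gamma$ with tiny consecutive differences and $\gamma_l\tilde z\in B_{5C_0\rho}(\tilde z)$. So the loop is homotopic in $B_{a/10}(z)$ to a product of tiny loops.

A covering as in 1) is therefore trivial on all the balls $B_\rho(z)$. Since $\rho$ is independent of $j$, its transition functions define a covering of $Z\times[a,b]$, whose transfer is the given covering. This proves 1).

For 2), choose a reduced basis $b_1,\ldots,b_n$ of the lattice $\iota_{i(j)}(\Gamma_{i(j)})$, so that $\sum|k_l||b_l|\leq C_n|\sum k_lb_l|$ for all integers $k_l$. Evaluating $v$ on the short loops at $z$ defines $v(\gamma)$ whenever $|\iota_{i(j)}\gamma|\leq C_n\delta_j$. This is additive within that range, because small triangles in $\tilde N_j$ contract. Put $\chi(b_l)=v(b_l)$ if $|b_l|\leq C_n\delta_j$, and $\chi(b_l)=0$ otherwise. Then $v-\chi$ vanishes on tiny loops, and 1) applies.

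For the last statement, choose $N_j$ so close to $R_j^{-1}Y$ that the covering transfers to $A_j(a/4,4b)$, with $\delta_j$ so small that the transfer is trivial on tiny loops. Then apply 1).
\end{proof}

\subsection{The linking form}

\begin{prop}\label{proplinking}
Let $C(Z)\in\cC$ be a cone. Then $H_1(Z;\Z)$ is $0$ or $\Z_2^2$. In the second case, let $N_j$ be an approximating sequence and $L>1$. For large $j$ there are non-zero classes $v,e\in H^1(Z;\Z_2)$ such that the transfer of $v$ to $A_j(1,L)$ extends over $\bar B_L(p_j)$, and the transfer of $e$ extends over $N_j\setminus B_1(p_j)$.
\end{prop}

\begin{proof}
Let $q$ be the exponent of the finite group $H_1(Z)$, and let $\beta$ be the integral Bockstein. The linking form $\mathrm{lk}(a,b)=\langle a\cup\beta b,[Z]\rangle$ is non-degenerate on $H^1(Z;\Z_q)$. Let $I$ and $O$ be the subgroups of classes whose transfers to $A_j(1,L)$ extend over $\bar B_L(p_j)$ and over $N_j\setminus B_1(p_j)$, respectively.

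Transfer a class $a$ to $A_j(\frac12,2L)$. Its Mayer-Vietoris coboundary in $H^2(N_j)$ vanishes by Lemma \ref{lmmsupport}. So it equals $a_1+a_2$, where $a_1$ is defined on $\bar B_{2L}(p_j)$ and $a_2$ on $N_j\setminus B_{1/2}(p_j)$. By Lemma \ref{lmmannuli}, there is a global class $\chi$ such that $a_1-\chi$ is a transfer on $A_j(1,L)$. Then so is $a_2+\chi$. Thus $H^1(Z;\Z_q)=I+O$.

Suppose that $a$ and $b$ both lie in $I$, or both in $O$. Then the transfer of $a\cup\beta b$ extends to one side of the annulus, so its coboundary in $H^4(N_j;\Z_q)$ vanishes. This coboundary is $\mathrm{lk}(a,b)$ times the transfer of a point class of $Z\times(0,\infty)$. By Lemma \ref{lmmsupport}, $\mathrm{lk}(a,b)=0$.

Hence $I$ and $O$ are complementary and dual to each other, and $H_1(Z)\cong I\oplus I$. By the list of spherical space form groups \cite{Milnor}, $H_1(Z)$ is either cyclic or $\Z_2^2\oplus\Z_d$ with $d$ odd. So either $H_1(Z)=0$, or $q=2$ and $I\cong O\cong\Z_2$.
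\end{proof}

We call the cone \emph{ordinary} if $H_1(Z)=0$, and \emph{exceptional} otherwise. For an ordinary cone, $\pi_1(Z)$ is trivial or the binary icosahedral group $I^*$. For an exceptional cone, it is binary dihedral of order divisible by $8$. A limit of ordinary cones is ordinary, because $Z_l\to Z$ gives surjections $\pi_1(Z_l)\to\pi_1(Z)$ for large $l$ \cite{SW}.

\subsection{Exceptional cones do not occur inside ordinary cones}

\begin{prop}\label{propkey}
Let $R_j\to0$ and $r_j/R_j\to0$. Suppose that $(R_j^{-1}X,x_j)$ converges to an ordinary cone and that $(r_j^{-1}X,x_j)$ converges to a cone $C(Z)$. Then $C(Z)$ is ordinary.
\end{prop}

\begin{proof}
Assume that $C(Z)$ is exceptional. Its cross-section $Z$ and its three connected double covers $Z'$ are $RCD(2,3)$ spaces \cite{Ketterer,MW}. No $Z'$ is simply connected, so none is a spherical suspension. By the maximal diameter theorem \cite{Ketterer}, there is $\alpha<\pi$ with $\diam Z'\leq\alpha$ for all three. Fix $L>4$ such that
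$$L\cos(\alpha/2)>2,\qquad2L\sin(\alpha/2)<2L-3 .$$

By (F2), there is a path $\sigma_j$ in $\cR\setminus\bar B_{2r_j}(x_j)$ from a point at distance about $3r_j$ from $x_j$ to a point at distance about $R_j$. Near the lifts of $\sigma_j$, the manifolds $\tilde M_i$ are locally contractible uniformly in $i$, by Lemma \ref{lmmcontract}. Choose $\delta_j$ so small, and $i(j)$ so large, that tiny loops can be slid along $\sigma_j$ as in the proof of Lemma \ref{lmmannuli}. Let $N_j=R_j^{-1}M_{i(j)}$ and $s_j=r_j/R_j$.

\emph{Part 1.} Apply Proposition \ref{proplinking} to $s_j^{-1}N_j$. It gives a double covering $E_j$ of $N_j\setminus B_{s_j}(p_j)$ which, over $A_j(s_j,2Ls_j)$, is the transfer of some $Z'\to Z$. In $C(Z')$, two points at radius $L$ are joined by a segment of length at most $2L\sin(\alpha/2)$ which stays at radius at least $L\cos(\alpha/2)$. So for large $j$, any two points of $E_j$ over $\partial B_{Ls_j}(p_j)$ are joined in $E_j$ by a path shorter than $(2L-2)s_j$. A path between them which reaches $\partial B_{s_j}(p_j)$ has length at least $(2L-2)s_j$.

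It follows that any two points of $E_j$ over $A_j(1,2)$ are at distance less than $4$, and that shortest paths between them do not meet the boundary of $E_j$. These paths are smooth geodesics without interior conjugate points.

\emph{Part 2.} Fix a small $\epsilon>0$. The covering $E_j$ is trivial on the tiny loops at the initial point of $\sigma_j$, and hence on those at its endpoint. Since the outer cone is ordinary, Lemma \ref{lmmannuli} shows that $E_j$ is trivial over $A_j(\epsilon,5)$ for large $j$. Choose a point $z$ of the first sheet over $\partial B_1(p_j)$, and let $\Omega$ be the second sheet over $A_j(1,2)$. Every shortest path from $z$ to $\Omega$ must pass over $\bar B_\epsilon(p_j)$.

Use polar coordinates at $z$. During the time interval of length $\epsilon$ before such a path first reaches $\bar B_\epsilon(p_j)$, it lies over $\bar B_{2\epsilon}(p_j)$ and is at distance at least $\frac12$ from $z$. By Bishop's comparison, the Jacobian at all later times on the path is at most $C(n)$ times the Jacobian at these times. Integration gives
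\begin{equation}\label{eqneck}
c\,\Vol B_1(p_j)\leq\Vol\,\Omega\leq C\epsilon^{-1}\Vol B_{2\epsilon}(p_j).
\end{equation}

\emph{Part 3.} Let $n_j(s)$ be the number of deck transformations which move $\tilde p_j\in\tilde N_j$ by less than $s$. Using a Dirichlet domain,
$$n_j(s)\Vol B_s(p_j)\leq\Vol B_{2s}(\tilde p_j),\qquad\Vol B_s(\tilde p_j)\leq n_j(2s)\Vol B_s(p_j).$$
The orbit of $\tilde p_j$ converges to a Euclidean $\R^m$, so $n_j(2)\leq C\epsilon^{-m}n_j(2\epsilon)$ for large $j$. Hence $\Vol B_{2\epsilon}(p_j)\leq C\epsilon^4\Vol B_1(p_j)$. All constants are independent of $\epsilon$, so this contradicts \eqref{eqneck}.
\end{proof}

\section{\texorpdfstring{$4$}{4}-dimensional limits}\label{secfour}

\subsection{Local structure}
Let $\cC_0\subset\cC$ consist of the limits of those sequences $(r_j^{-1}X,x_j)$ for which $(R_j^{-1}X,x_j)$ converges to an ordinary cone, for some $R_j\to0$ with $r_j/R_j\to0$. This family is invariant under scaling and change of base point. It is compact, since limits of ordinary cones are ordinary. By Proposition \ref{propkey}, all tangent and asymptotic cones of its members are ordinary.

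We use the term \emph{linearly contractible} as defined in Appendix \ref{appendix}.

\begin{lmm}\label{lmmacyclic}
If $Y\in\cC_0$ is linearly contractible near each point, then $Y$ is a contractible homology $4$-manifold.
\end{lmm}

\begin{proof}
By Lemma \ref{lmmlocal}, $Y$ is a homology manifold. By Lemma \ref{lmmsupport}, its point class has infinite order, so $Y$ is orientable. Take coefficients in a prime field. The same lemma shows that transfer to $H^q(N_j)$ is injective on $H^4_c(Y)$ and zero on $H^q_c(Y)$ for $q\leq3$. So the cup product $H^q_c(Y)\times H^{4-q}_c(Y)\to H^4_c(Y)$ vanishes for $q=1,2$. By Poincar\'e duality, $H^q_c(Y)\to H^q(Y)$ is zero for $q=1,2$.

Let $H^*_\infty(Y)=\varinjlim H^*(Y\setminus\bar B_R(y))$. The asymptotic cones have connected cross-sections. So for large $R$, the annulus $\{R\leq d(y,\cdot)\leq2R\}$ lies in a connected subset of $\{R/2\leq d(y,\cdot)\leq4R\}$, and $Y$ has one end. By Lemma \ref{lmmannuli}, a class in $H^1_\infty(Y)$ vanishes on $\{R/2\leq d(y,\cdot)\leq8R\}$ for all large $R$. By the connectedness just noted, the trivializations over the annuli $\{2^l<d(y,\cdot)<2^{l+2}\}$ can be adjusted successively to agree on the overlaps. Hence $H^1_\infty(Y)=0$. The exact sequence
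$$H^{q-1}(Y)\to H^{q-1}_\infty(Y)\to H^q_c(Y)\to H^q(Y)\to H^q_\infty(Y)$$
now gives $H^1_c(Y)=H^1(Y)=H^2_c(Y)=0$. By duality, $Y$ is acyclic over every prime field, and therefore over $\Z$.

It remains to show that $\Pi=\pi_1(Y)=\pi_1(W)$ is trivial. The universal covers of $W$ and $Y$ are $RCD(0,n)$ spaces \cite{MW}. Since $W$ has Euclidean volume growth, the count in the proof of Lemma \ref{lmmloops} shows that $\Pi$ is finite. The universal cover of $Y$ has one end. Otherwise it would be the product of $\R$ and a compact space \cite{Gigli}, whereas the asymptotic cones of $Y$ are $4$-dimensional.

By Lemma \ref{lmmannuli}, over each large annulus the universal covering of $Y$ is induced by a homomorphism $\pi_1(Z)\to\Pi$, where $C(Z)$ is an asymptotic cone. Comparing overlapping annuli, we see that the cosets of its image correspond to the ends of the cover. So the homomorphism is onto, and $\Pi$ is trivial, $A_5$ or $I^*$. The group $A_5$ is excluded because $H_2(Y)=0$ surjects onto $H_2(\Pi)$, and $H_2(A_5)=\Z_2$. Suppose that $\Pi=I^*$. The generator of $H^3(Z;\Z_2)$ comes from $H^3(I^*;\Z_2)$, so its transfer to the annulus extends over $Y$ and has zero coboundary in $H^4_c(Y;\Z_2)$. But this coboundary is the transfer of a point class of $C(Z)$, which is non-zero by Lemma \ref{lmmsupport}. Thus $\Pi$ is trivial, and the ANR $Y$ is contractible.
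\end{proof}

\begin{prop}\label{propall}
Every member of $\cC_0$ is a contractible ANR.
\end{prop}

\begin{proof}
For $\tau\in(0,1]$ let $\cK_\tau=\{Y\in\cC_0:\theta(Y)\geq\tau\}$. This family is compact, and invariant under scaling and change of base point. Let $J$ be the set of $\tau$ such that all members of $\cK_\tau$ are contractible ANRs. Since $\cK_1=\{\R^4\}$, the set $J$ is an interval containing $1$.

Let $\tau\in J$, and take $\epsilon$ from Lemma \ref{lmmcontract} for $\cK_\tau$. If $\tau'<\tau$ is close to $\tau$, then by compactness every member of $\cK_{\tau'}$ is $\epsilon$-close to $\cK_\tau$. By invariance, this holds at all points and all scales. Lemmas \ref{lmmcontract} and \ref{lmmacyclic} give $\tau'\in J$.

Now suppose that $(\tau,1]\subset J$, and let $Y=W/H\in\cK_\tau$. If some point of $W$ has density $\tau$, then $W$ is a volume cone about this point, and $Y=C(Z)$ is a contractible ANR. Otherwise, consider any point of $W$, and let $\tau'>\tau$ be its density. By Bishop-Gromov, all blow-ups along sequences which converge to this point lie in $\cK_{\tau'}$. Lemmas \ref{lmmcontract} and \ref{lmmacyclic} apply again, so $\tau\in J$. Therefore $J=(0,1]$.
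\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}, 1) and 2)]
Let $(r_j^{-1}X,x_j)\to Y\in\cC$, with $x_j\to x$, and put $d_j=d(x_j,x)$. If $d_j/r_j$ is bounded, then $Y$ is a tangent cone at $x$ with some base point. If $d_j/r_j\to\infty$, then $(d_j^{-1}X,x_j)$ converges to a tangent cone at $x$, based at a point $z$ other than the vertex. A tangent cone at $z$ splits off a line. Its cross-section is thus a suspension, so this cone is ordinary. It occurs at scales $R_j$ with $r_j\ll R_j\ll d_j$, and hence $Y\in\cC_0$.

So every member of $\cC$ is a contractible ANR. By Lemma \ref{lmmcontract} with $\cK=\cC$, the space $X$ and all members of $\cC$ are linearly contractible, with uniform constants. In particular $X$ is an ANR. By Lemma \ref{lmmlocal},
$$H_q(X,X\setminus\{x\})\cong\tilde H_{q-1}(Z)$$
for every tangent cone $C(Z)$ at $x$, and limits of exceptional cones are exceptional.

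Let $F$ be the set of points whose tangent cones are exceptional. In view of Proposition \ref{proplinking}, it only remains to show that $F$ is finite. Otherwise there are $x_j\in F$ with $x_j\to x$ and $x_j\neq x$. Choose $r_j\ll d(x_j,x)$ such that $(r_j^{-1}X,x_j)$ is $j^{-1}$-close to an exceptional cone. The limit is an exceptional cone in $\cC_0$, contrary to Proposition \ref{propkey}.
\end{proof}

\subsection{The homotopy type}

\begin{proof}[Proof of Theorem \ref{thmmain}, 3)]
Since $X$ and $X'$ are ANRs, for large $i$ there are continuous Gromov-Hausdorff approximations $\phi:M_i\to X$ and $\phi':M_i'\to X'$. Both are onto on $\pi_1$. The map $u\circ\phi':M_i'\to T^n$ is homotopic to the homotopy equivalence $u_i$. So $\pi_1(X')=\Lambda$, the spaces $\tilde X$ and $\hat X$ are simply connected, and $\pi_1(X)=\Z^4$. Composing $\phi$ with a suitable map $T^4\to M_i$, we obtain a map $T^4\to X$ which is an isomorphism on $\pi_1$.

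Let $\mu=|F|$ and $\mathcal A=\F_2[\Z^4]$. Let $\hat F\subset\hat X$ be the preimage of $F$, and put $U=\hat X\setminus\hat F$. This is a connected homology manifold. We compute the homology of $\hat X$ in three parts.

\emph{Part 1.} The lift $\tilde M_i\to\tilde X=\hat X\times\R^m$ of $\phi'$ is proper. Its composition with $u$ has degree $\pm1$, and some fiber of $u$ lies in $U\times\R^m$. Hence $U$ is orientable, and the lift has degree $\pm1$ over $U\times\R^m$. By Poincar\'e duality, every homology class of $U\times\R^m$ comes from its preimage in the contractible manifold $\tilde M_i$. So $H_q(U)\to H_q(\hat X)$ is zero for $q>0$, and $H_q(\hat X)$ embeds in the sum of the local homology groups at $\hat F$.

It follows that $H_q(\hat X)=0$ for $q=3$ and for $q>4$. The group $H_4(\hat X)$ is torsion-free, and it vanishes because $\hat X$ is a connected non-compact rational homology manifold. We are left with the exact sequence
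\begin{equation}\label{eqexact}
0\to H_2(\hat X)\to\mathcal A^{2\mu}\to H_1(U)\to0 .
\end{equation}

\emph{Part 2.} Let $\varrho$ be the rank of $H_2(\hat X)$ over $\mathcal A$, and regard the fraction field $\mathbb K$ of $\mathcal A$ as a local system on $X$. By universal coefficients, $H_3(\hat X;\F_2)\cong H_2(\hat X)$, so $\dim H^3(X;\mathbb K)=\varrho$. By \eqref{eqexact} and Poincar\'e duality,
$$2\mu-\varrho=\dim H_1(X\setminus F;\mathbb K)=\dim H^3_c(X\setminus F;\mathbb K)=\dim H^3(X;\mathbb K)=\varrho .$$
Thus $\varrho=\mu$.

\emph{Part 3.} We construct a surjection $H_2(\hat X)\to\mathcal A^\mu$. Fix $L$ so large that loops in $B_{4r}(x)$ contract in $B_{Lr}(x)$ for all small $r$. For $x\in F$ let $B_x=B_{Lr_x}(x)$ and $A_x=B_x\setminus\bar B_{2r_x}(x)$. By Proposition \ref{proplinking}, for suitable small radii $r_x$ and large $i$, there are classes $v_x\in H^1(A_x;\Z_2)$ with two properties. First, $v_x$ is non-zero on a loop in $A_x\cap B_{4r_x}(x)$. Second, $\phi^*v_x$ extends over $\phi^{-1}(B_x)$.

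We use the same notation for the lifts at $x\in\hat F$. The sets $B=\bigcup_{\hat F}B_x$ and $E=\hat X\setminus\bigcup_{\hat F}\bar B_{2r_x}(x)$ cover $\hat X$. The Mayer-Vietoris boundary, followed by evaluation of the classes $v_x$, is an equivariant map
$$\Phi:H_2(\hat X)\xrightarrow{\ \partial\ }\bigoplus_{x\in\hat F}H_1(A_x)\to\bigoplus_{x\in\hat F}\Z_2=\mathcal A^\mu .$$

Let $\hat\phi:\tilde M_i\to\hat X$ be a lift of $\phi$, and fix $x\in\hat F$. Lifting a loop to $\tilde X=\hat X\times\R^m$ and approximating it, we find a loop $c$ in $\tilde M_i$ with $\hat\phi(c)\subset A_x\cap B_{4r_x}(x)$ and $v_x(\hat\phi_*c)=1$. Since $\tilde M_i$ is contractible, the map
$$H_1(\hat\phi^{-1}(B\cap E))\to H_1(\hat\phi^{-1}B)\oplus H_1(\hat\phi^{-1}E)$$
is an isomorphism. Let $c'$ be the preimage of $(c,0)$. Then $\hat\phi_*c'$ vanishes in $H_1(E)$, and by the choice of $L$ it vanishes in $H_1(B)$. So $\hat\phi_*c'=\partial\zeta$ for some $\zeta\in H_2(\hat X)$. Each class $\hat\phi^*v_{x'}$ extends over $\hat\phi^{-1}(B_{x'})$, and so takes the same value on $c'$ as on $c$. Therefore $\Phi(\zeta)$ is the basis vector at $x$, and $\Phi$ is onto.

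By Part 2 and \eqref{eqexact}, $\ker\Phi$ is a submodule of rank zero in a free $\mathcal A$-module. So it vanishes, and $\pi_2(X)\cong H_2(\hat X)\cong\mathcal A^\mu$. Each of the $\mu$ generators has order two, so it extends to a map from the Moore space $\Sigma\R P^2$. Together with $T^4\to X$, these give a map
$$T^4\vee\bigvee_{\mu}\Sigma\R P^2\to X .$$
It is an isomorphism on $\pi_1$ and on the homology of the universal covers. Since $X$ is an ANR, it is a homotopy equivalence.
\end{proof}

\appendix
\section{Spaces with contractible blow-ups are locally contractible}\label{appendix}

The arguments in this appendix are variants of known ones; compare \cite{Petersen,PW}. Closeness refers to the pointed Gromov-Hausdorff distance.

\begin{lmm}\label{lmmcontract}
Let $\cK$ be a compact family of pointed proper length spaces, each of which is a contractible ANR. Then there are $\epsilon,C>0$ with the following property. Let $P$ be a proper length space such that $(r^{-1}P,z)$ is $\epsilon$-close to $\cK$ for all $z\in B_{Cs}(p)$ and $r\leq Cs$. Then every map $\Sph^q\to B_s(p)$ with $q\leq n$ is null-homotopic in $B_{Cs}(p)$.
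\end{lmm}

\begin{proof}
We use induction on $q$, the case $q=0$ being clear. We claim that for suitable $\epsilon$ and $C'$, the hypothesis with $C'$ in place of $C$ implies the following. Every map $f:\Sph^q\to B_s(p)$ extends to the $q$-skeleton of an arbitrarily fine triangulation of the disc $D^{q+1}$, with image in $B_{C's}(p)$, so that the boundary of each top simplex is mapped into a ball of radius $s/2$.

Otherwise, take counterexamples $f_j:\Sph^q\to B_1(p_j)\subset P_j$ with $\epsilon_j\to0$ and $C_j'\to\infty$. We may assume that $(P_j,p_j)\to(Y,y)\in\cK$. Since $Y$ is an ANR, there are continuous Gromov-Hausdorff approximations $\phi_j:\bar B_1(p_j)\to B_2(y)$. The ball $\bar B_2(y)$ contracts in some $B_R(y)$, so $\phi_j\circ f_j$ extends to a map $D^{q+1}\to B_R(y)$. Triangulate the disc finely, keep $f_j$ on its boundary, and lift the images of the interior vertices to $P_j$. By the inductive hypothesis, this map extends over the $q$-skeleton with simplices of diameter $o(1)$. This contradiction proves the claim.

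Apply the claim to the boundary of each top simplex, with $s/2$ in place of $s$, and continue with mesh tending to $0$. We obtain a map on a dense subset of $D^{q+1}$ whose oscillation on each closed simplex of the $l$-th generation is $O(2^{-l}s)$. It is uniformly continuous, so it extends to the disc. Its image lies in $B_{Cs}(p)$ for $C=10C'$.
\end{proof}

We say that $P$ is \emph{linearly contractible} near a point if the conclusion of Lemma \ref{lmmcontract} holds, with a fixed $C$, for all nearby centers and all small radii. If $\dim P\leq n$, as is the case for all our spaces, then $P$ is an ANR near that point.

\begin{lmm}\label{lmmlocal}
Let all spaces below be proper length spaces of dimension at most $n$.
\begin{enumerate}[1)]
\item Let $(P_j,p_j)\to(P,p)$, where $P_j$ and $P$ are linearly contractible near their base points, with uniform constants and radii. If they are homology $d$-manifolds there, then for large $j$ the point class of $p$ transfers to a point class of $p_j$. If they are metric cones based at their vertices, then for large $j$ their cross-sections have isomorphic homology.
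\item If $P$ is linearly contractible near $p$, and every tangent cone at $p$ is a cone $C(Z)$ over a closed manifold, then $H_q(P,P\setminus\{p\})\cong\tilde H_{q-1}(Z)$ for each of them.
\end{enumerate}
\end{lmm}

\begin{proof}
In the situation of 1), extension over the skeleta of a nerve \cite{Petersen} gives continuous Gromov-Hausdorff approximations $\phi_j:P_j\to P$ and $\psi_j:P\to P_j$, defined on balls of a fixed radius. Both compositions are homotopic to the inclusions, through homotopies with tracks of diameter $o(1)$. For homology manifolds, the local degrees of $\phi_j$ and $\psi_j$ therefore have product $1$. For cones, the two maps induce mutually inverse maps on the homology of the cross-sections.

For 2), let $G_r=H_q(P,P\setminus B_r(p))$, and let $I_r$ be the image of $G_{2r}\to G_r$. If $r_j^{-1}P\to C(Z)$, the maps $\phi_j$ and $\psi_j$ exist on any fixed ball. They factor the restriction maps $G_{2r_j}\to G_{r_j}$ and $G_{r_j}\to G_{r_j/2}$ through $\tilde H_{q-1}(Z)$, and they identify both $I_{r_j}$ and $I_{r_j/2}$ with this group, compatibly with restriction. Hence $I_r\to I_{r/2}$ is an isomorphism for all small $r$. The direct limit is $H_q(P,P\setminus\{p\})$.
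\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} M. T. Anderson, \emph{On the topology of complete manifolds of non-negative Ricci curvature}, Topology 29 (1990).

\bibitem{Bredon} G. E. Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem{BNS} E. Bru\`e, A. Naber and D. Semola, \emph{Stability of tori under lower sectional curvature}, Geom. Topol. 28 (2024), 3961--3972.

\bibitem{BPS} E. Bru\`e, A. Pigati and D. Semola, \emph{Topological regularity and stability of noncollapsed spaces with Ricci curvature bounded below}, arXiv:2405.03839.

\bibitem{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996); \emph{On the structure of spaces with Ricci curvature bounded below I, II}, J. Differential Geom. 46 (1997) and 54 (2000).

\bibitem{CH} J. S. Crisp and J. A. Hillman, \emph{Embedding Seifert fibred $3$-manifolds and $\mathrm{Sol}^3$-manifolds in $4$-space}, Proc. London Math. Soc. 76 (1998).

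\bibitem{EH} T. Eguchi and A. J. Hanson, \emph{Asymptotically flat self-dual solutions to Euclidean gravity}, Phys. Lett. B 74 (1978).

\bibitem{FY} K. Fukaya and T. Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. 136 (1992).

\bibitem{Gigli} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem{Gromov} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem{Ha} W. Hantzsche, \emph{Einlagerung von Mannigfaltigkeiten in euklidische R\"aume}, Math. Z. 43 (1938).

\bibitem{Ketterer} C. Ketterer, \emph{Cones over metric measure spaces and the maximal diameter theorem}, J. Math. Pures Appl. 103 (2015).

\bibitem{KS} B. Kloeckner and S. Sabourau, \emph{Mixed sectional-Ricci curvature obstructions on tori}, J. Topol. Anal. 12 (2020), 713--734.

\bibitem{LS} A. Lytchak and S. Stadler, \emph{Ricci curvature in dimension $2$}, J. Eur. Math. Soc. 25 (2023).

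\bibitem{Menguy} X. Menguy, \emph{Noncollapsing examples with positive Ricci curvature and infinite topological type}, Geom. Funct. Anal. 10 (2000).

\bibitem{Milnor} J. Milnor, \emph{Groups which act on $S^n$ without fixed points}, Amer. J. Math. 79 (1957).

\bibitem{MW} A. Mondino and G. Wei, \emph{On the universal cover and the fundamental group of an $RCD^*(K,N)$-space}, J. Reine Angew. Math. 753 (2019).

\bibitem{PR} J. Pan and X. Rong, \emph{Ricci curvature and isometric actions with scaling nonvanishing property}, arXiv:1808.02329.

\bibitem{PW} J. Pan and G. Wei, \emph{Semi-local simple connectedness of non-collapsing Ricci limit spaces}, J. Eur. Math. Soc. 24 (2022).

\bibitem{Petersen} P. Petersen, \emph{A finiteness theorem for metric spaces}, J. Differential Geom. 31 (1990).

\bibitem{Rong} X. Rong, \emph{Gromov-Hausdorff limits of aspherical manifolds}, arXiv:2503.23107.

\bibitem{Simon} L. Simon, \emph{Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$}, Ann. of Math. 197 (2023).

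\bibitem{SW} C. Sormani and G. Wei, \emph{Hausdorff convergence and universal covers}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{Zhou} S. Zhou, \emph{On the Gromov-Hausdorff limits of tori with Ricci conditions}, arXiv:2309.10997.

\end{thebibliography}

\end{document}
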